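\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amssymb,mathtools,enumerate,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bipc}{\operatorname{\mathsf{bi-IPC}}}
\newcommand{\lc}{\operatorname{\mathsf{bi-GD}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Cb}{\mathfrak{C}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\let\leq=\leqslant
\let\geq=\geqslant
\let\nleq=\nleqslant

\title[A short proof that local tabularity is decidable]{A Short Proof that Local Tabularity is Decidable for Bi-Intermediate Logics of Co-Trees}
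\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lc$ be bi-intuitionistic logic with the axiom $(p\to q)\lor(q\to p)$. Martins and Moraschini proved that four formulas axiomatize the logic of the finite combs over $\lc$, and deduced that local tabularity is decidable for finitely axiomatizable extensions of $\lc$. We give a short proof of their theorem, with the same axioms. Their structure theory of finitely generated algebras is replaced by one lemma on open principal upsets, which holds in every bi-Esakia co-tree validating the axioms. The proof produces countermodels of linear size, and so shows that the decision problem is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Bi-intuitionistic logic} $\bipc$ enriches intuitionistic logic with a \textit{co-implication} $\gets$. In a Kripke model, $\psi\gets\chi$ holds at a point $x$ when some $y\leq x$ satisfies $\psi$ and refutes $\chi$. The formulas valid on all \textit{co-trees}, the order duals of trees, form the logic
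\[
\lc\coloneqq\bipc+(p\to q)\lor(q\to p),
\]
whose axiomatic extensions were studied by Bezhanishvili, Martins and Moraschini \cite{BMM}.

A logic is \textit{locally tabular} if any finite set of variables gives rise to only finitely many pairwise inequivalent formulas. Above $\lc$, this property is governed by the logic $Log(FC)$ of the \textit{finite combs} (Figure \ref{fig}): by \cite{BMM}, an extension of $\lc$ fails to be locally tabular exactly when it is contained in $Log(FC)$. Martins and Moraschini \cite{MM} made this criterion effective by proving that $Log(FC)$ equals
\[
LFC\coloneqq\lc+\beta(\F_0)+\J(\F_1)+\J(\F_2)+\J(\F_3),
\]
where $\beta$ and $\J$ denote subframe and Jankov formulas and the $\F_i$ are four small co-trees.

Their proof classifies the finite subdirectly irreducible (SI) algebras of $LFC$, and then describes the dual spaces of the infinite finitely generated ones. The second step is the long one. It uses the Coloring Theorem and an analysis of limit points to show that the nonminimal points are well-ordered, and to bound the number of immediate predecessors of each of them. Finite countermodels are then extracted from this description.

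In this paper we prove the same result (Theorem \ref{main}) without either classification. Take any bi-Esakia co-tree validating $LFC$. Its nonminimal points lie on a chain $\up m$. Given a refuted formula, we select the \emph{least} point of this chain at which each subformula holds. If a selected point $u$ differs from $m$, then $\up u$ is open. Openness is all that the three Jankov axioms need in order to attach a minimal point, essentially unique, directly below $u$ (Lemma \ref{teeth}). The selected points and these minimal points give a countermodel on a comb (Theorem \ref{selection}). We never examine the other points of the chain, so finite generation, colorings and ordinals play no role. The size of the comb is linear in the formula, which also determines the complexity of the problem (Corollary \ref{np}).

Several ingredients come from \cite{MM}, although no result proved there is assumed. These are the axioms, their soundness, and the chain $\up m$ \cite[Prop.~3.5, Lem.~3.11, Prop.~3.13]{MM}. Our maps onto $\F_1,\F_2,\F_3$ adapt those in the proofs of \cite[Thm.~3.19(v), Lem.~3.28]{MM}, and least points serve as witnesses for co-implications in \cite[Thm.~3.32]{MM}. What we add is that the maps can be built from the openness of $\up u$ alone, and that least points suffice for implications too. The method is a form of selective filtration (see \cite{CZ}); small countermodels for linear modal and tense logics go back to Ono and Nakamura \cite{ON}. Like \cite{MM}, we take from \cite{BMM} the description of the SI algebras, the defining properties of $\beta$ and $\J$, and the criterion above. The criterion is used only to pass from $Log(FC)$ to local tabularity.

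\section{Preliminaries}

This section fixes notation and states the background results. For details we refer to \cite{BMM,Esakia}.

\subsection{Posets}

For a subset $U$ of a poset $\X=(X,\leq)$, let $\up U$ and $\down U$ be the upset and the downset it generates. We write $\up x$ and $\down x$ when $U=\{x\}$, and the arrows take precedence over Boolean operations. The set of minimal points is $min(\X)$. A \textit{co-tree} is a poset with a greatest element, its \textit{co-root}, in which every $\up x$ is a chain.

\begin{Definition}
A \textit{tooth} of a nonminimal point $u$ is a minimal point $t$ such that $\up t=\{t\}\cup\up u$.
\end{Definition}

\subsection{Bi-Esakia spaces}

A \textit{bi-Esakia space} is a compact ordered space in which $\up U$ and $\down U$ are clopen for every clopen $U$, and in which, whenever $x\nleq y$, some clopen upset contains $x$ and omits $y$. In particular, distinct points are separated by clopen sets, and all the sets $\up x$ and $\down x$ are closed. Finite posets carry the discrete topology. A \textit{bi-Esakia morphism} is a continuous map $f$ with $f[\up x]=\up f(x)$ and $f[\down x]=\down f(x)$ for all $x$. If there is one from $\X$ onto $\Y$, we call $\Y$ an \textit{image} of $\X$.

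A \textit{valuation} $V$ on $\X$ assigns clopen upsets to formulas. It is arbitrary on variables, interprets $\land,\lor,\bot,\top$ as $\cap,\cup,\emptyset,X$, and satisfies
\[
V(\psi\to\chi)=X\sm\down\big(V(\psi)\sm V(\chi)\big),\qquad V(\psi\gets\chi)=\up\big(V(\psi)\sm V(\chi)\big).
\]
The space $\X$ \textit{validates} $\varphi$ if $V(\varphi)=X$ for every $V$, and \textit{refutes} $\varphi$ otherwise.

The next two lemmas are standard.

\begin{Lemma}\label{basic}
In a nonempty bi-Esakia space $\X$:
\begin{enumerate}[\normalfont(i)]
\item every nonempty closed chain has a least and a greatest element;
\item every chain has a lower bound in $min(\X)$;
\item every nonminimal point lies in a clopen upset disjoint from $min(\X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $K$ is such a chain, the nested nonempty closed sets $K\cap\down x$, for $x\in K$, have a common point by compactness. So do the sets $K\cap\up x$.

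(ii) Extend the chain to a maximal chain $K$. Then $K=\bigcap_{x\in K}(\up x\cup\down x)$ is closed, and its least element is minimal in $\X$.

(iii) If $y<x$, take a clopen upset $U$ containing $x$ and omitting $y$. Then $U\cap\up(X\sm U)$ is as required.
\end{proof}

\begin{Lemma}\label{partition}
Let $\Y$ be a finite poset and $(P_v)_{v\in Y}$ a partition of a bi-Esakia space $\X$ into nonempty clopen sets. If $\up P_v=\bigcup_{w\geq v}P_w$ and $\down P_v=\bigcup_{w\leq v}P_w$ for all $v$, then $\Y$ is an image of $\X$.
\end{Lemma}

\begin{proof}
The map $f$ with value $v$ on $P_v$ is continuous and onto. Moreover, $v\in f[\up x]$ iff $x\in\down P_v$ iff $f(x)\leq v$, and dually.
\end{proof}

\subsection{Bi-G\"odel algebras and co-trees}

By an \textit{extension} we mean an axiomatic extension, and $L+\Gamma$ is the least extension of $L$ containing $\Gamma$. Each extension $L$ of $\lc$ is complete with respect to its variety $\mathsf V_L$ of bi-Heyting algebras, hence with respect to the SI members of $\mathsf V_L$. The members of $\mathsf V_{\lc}$ are called \textit{bi-G\"odel algebras}. The SI ones are exactly the algebras of clopen upsets of \textit{bi-Esakia co-trees}, that is, of bi-Esakia spaces ordered as co-trees \cite[Thms.~3.1 and 3.6]{BMM}. We use these facts in the following form.

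\begin{Theorem}\label{complete}
Every bi-Esakia co-tree validates $\lc$. If $L$ is an extension of $\lc$ and $\varphi\notin L$, then some bi-Esakia co-tree validates $L$ and refutes $\varphi$.
\end{Theorem}

Each finite co-tree $\Y$ has a \textit{Jankov formula} $\J(\Y)$ and a \textit{subframe formula} $\beta(\Y)$. Only their refutation conditions matter here.

\begin{Lemma}[{\cite[Lems.~4.9 and 4.24]{BMM}}]\label{formulas}
Let $\X$ be a bi-Esakia co-tree and $\Y$ a finite co-tree.
\begin{enumerate}[\normalfont(i)]
\item $\X$ refutes $\J(\Y)$ iff $\Y$ is an image of $\X$.
\item $\X$ refutes $\beta(\Y)$ iff $\Y$ is isomorphic to a subposet of $\X$.
\end{enumerate}
\end{Lemma}

\section{Axiomatizing the Logic of the Finite Combs}

\begin{Definition}
For $n\geq1$, the \textit{$n$-comb} $\Cb_n$ consists of a chain $x_1<\dots<x_n$ and $n$ further minimal points $x_1',\dots,x_n'$, where $x_i'<x_j$ iff $i\leq j$. The formulas valid on every $\Cb_n$ form the logic $Log(FC)$. The co-trees $\F_0,\dots,\F_3$ are generated by the following relations:
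\begin{align*}
\F_0&:\ d<b<a\text{ and }e<c<a, & \F_1&:\ c<b<a,\\
\F_2&:\ d<c<b<a\text{ and }a'<a, & \F_3&:\ b,c,d<a.
\end{align*}
\end{Definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.75,pt/.style={circle,fill,inner sep=1.4pt},font=\small]
\begin{scope}
\draw (.6,0) node[pt,label=right:{$x_1'$}]{} -- (0,.6) node[pt,label=left:{$x_1$}]{} -- (.6,1.2) node[pt,label=left:{$x_2$}]{} -- (1.2,.6) node[pt,label=right:{$x_2'$}]{};
\draw[dotted] (.6,1.2)--(1.5,2.1);
\draw (1.5,2.1) node[pt,label=above:{$x_n$}]{} -- (2.1,1.5) node[pt,label=right:{$x_n'$}]{};
\node at (1,-1.1) {$\Cb_n$};
\end{scope}
\begin{scope}[xshift=5.3cm]
\draw (-.6,0) node[pt,label=left:{$d$}]{} -- (-.6,1.1) node[pt,label=left:{$b$}]{} -- (0,2.1) node[pt,label=above:{$a$}]{} -- (.6,1.1) node[pt,label=right:{$c$}]{} -- (.6,0) node[pt,label=right:{$e$}]{};
\node at (0,-1.1) {$\F_0$};
\end{scope}
\begin{scope}[xshift=8.3cm]
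\draw (0,0) node[pt,label=left:{$c$}]{} -- (0,1.05) node[pt,label=left:{$b$}]{} -- (0,2.1) node[pt,label=above:{$a$}]{};
\node at (0,-1.1) {$\F_1$};
\end{scope}
\begin{scope}[xshift=10.5cm]
\draw (0,0) node[pt,label=left:{$d$}]{} -- (.3,.7) node[pt,label=left:{$c$}]{} -- (.6,1.4) node[pt,label=left:{$b$}]{} -- (.9,2.1) node[pt,label=above:{$a$}]{} -- (1.5,1.4) node[pt,label=right:{$a'$}]{};
\node at (.7,-1.1) {$\F_2$};
\end{scope}
\begin{scope}[xshift=15cm]
\draw (-.9,.7) node[pt,label=below:{$b$}]{} -- (0,2.1) node[pt,label=above:{$a$}]{} -- (.9,.7) node[pt,label=below:{$d$}]{};
\draw (0,2.1) -- (0,.7) node[pt,label=below:{$c$}]{};
\node at (0,-1.1) {$\F_3$};
\end{scope}
\end{tikzpicture}
\caption{The $n$-comb and the four forbidden co-trees.}
\label{fig}
\end{figure}

\begin{Theorem}[{\cite[Thm.~5.1 and Cor.~5.31]{BMM}}]\label{criterion}
The locally tabular extensions of $\lc$ are exactly those not contained in $Log(FC)$.
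\end{Theorem}

The rest of the paper proves the following result of Martins and Moraschini \cite[Thm.~3.3]{MM}.

\begin{Theorem}\label{main}
We have $Log(FC)=LFC$, where
\[
LFC=\lc+\beta(\F_0)+\J(\F_1)+\J(\F_2)+\J(\F_3).
\]
This logic is decidable. It is also decidable, given a finite set $\Gamma$ of formulas, whether $\lc+\Gamma$ is locally tabular.
\end{Theorem}

We first check the axioms on the combs. We then find teeth in an arbitrary bi-Esakia co-tree validating $LFC$, and use them to transfer refutations to a comb.

\subsection{The Soundness of the Axioms}

\begin{Proposition}\label{sound}
Every finite comb validates $LFC$.
\end{Proposition}

\begin{proof}
The nonminimal points of $\Cb_n$ form a chain and those of $\F_0$ do not, so $\F_0$ is not isomorphic to a subposet of $\Cb_n$.

Let $f$ be a bi-Esakia morphism from $\Cb_n$ onto $\Y$, and let $v\in Y$ be nonminimal. As $f$ sends minimal points to minimal points, there is a least $i$ with $f(x_i)=v$. Then $f(x_i')$ is minimal and $\up f(x_i')=\{f(x_i')\}\cup\up v$, so $v$ has a tooth. Moreover,
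\[
\down v\sm\{v\}=f[\down x_i\sm\{x_i\}]=\{f(x_i')\}\cup\down f(x_{i-1}),
\]
the last term being absent if $i=1$. So $v$ has at most two immediate predecessors. But $a\in\F_1$ and $b\in\F_2$ have no tooth, and $a\in\F_3$ has three immediate predecessors. Hence none of $\F_1,\F_2,\F_3$ is an image of $\Cb_n$, and Lemma \ref{formulas} applies.
\end{proof}

\subsection{The SI Members of \texorpdfstring{$\mathsf V_{LFC}$}{V(LFC)}}

Fix a bi-Esakia co-tree $\X$ that validates $LFC$. Let $r$ be its co-root and $S\coloneqq X\sm min(\X)$. The upset $S$ is open by Lemma \ref{basic}(iii).

\begin{Lemma}\label{spine}
There is a minimal point $m$ with $\up m=\{m\}\cup S$.
\end{Lemma}

\begin{proof}
Suppose that $b,c\in S$ are incomparable, and pick $d<b$ and $e<c$. Since principal upsets are chains, $b$ and $c$ have no common lower bound. So neither of $b,d$ is comparable with either of $c,e$, and $\{r,b,c,d,e\}$ is a copy of $\F_0$. This contradicts Lemma \ref{formulas}(ii). Thus $S$ is a chain, and Lemma \ref{basic}(ii) provides $m$.
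\end{proof}

We fix such a point $m$. The Jankov axioms enter the completeness proof only through the next lemma.

\begin{Lemma}\label{teeth}
If $u\in S$ and $\up u$ is open, then $u$ has a tooth, and it has at most one tooth other than $m$.
\end{Lemma}

\begin{proof}
The closed chain $\up m\sm\up u$ contains $m$, so it has a greatest element $u^-<u$. Put
\[
B\coloneqq\down(S\sm\up u),\qquad T\coloneqq X\sm(\up u\cup B).
\]
If $u^-=m$, then $B=\emptyset$. Otherwise $B=\down u^-$, and we use Lemma \ref{basic}(iii) to fix a clopen upset $W$ with $u^-\in W\subseteq S$; then $B=\down(W\sm\up u)$. In both cases $X$ is the disjoint union of the clopen sets $\up u$, $B$ and $T$. Since $S\subseteq\up u\cup B$ and $B$ is a downset,
\begin{equation}\label{T}
\text{every $t\in T$ is minimal and satisfies $\up t\subseteq\{t\}\cup\up u$.}
\end{equation}
No tooth of $u$ lies in $\up u$ or in $B$. Therefore the teeth of $u$ are exactly the points of $T\cap\down u$.

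\medskip
\noindent\textit{Uniqueness.} Suppose that $u$ has two teeth other than $m$. Place them in disjoint clopen sets $P_b,P_c\subseteq T$ that omit $m$. Let $P_a\coloneqq\up u$, and let $P_d$ be the rest of $X$, so that $m\in P_d$. By (\ref{T}), points taken from two different sets among $P_b,P_c,P_d$ are incomparable. Each of these three sets contains a point below $u$. Hence $\down P_v=P_v$ and $\up P_v=P_v\cup P_a$ for $v\in\{b,c,d\}$, while $\up P_a=P_a$ and $\down P_a=X$. By Lemma \ref{partition}, $\F_3$ is an image of $\X$, contradicting the validity of $\J(\F_3)$.

\medskip
\noindent\textit{Existence.} Suppose that $u$ has no tooth, that is, $u\notin\up T$. Then $m\notin T$, so $m\in B$. Thus $B=\down u^-$, the set $W$ is defined, and
\[
\up u\subseteq\up u^-\subseteq W\subseteq S\subseteq\up m.
\]
Split $X$ into five disjoint clopen sets $P_v$ as follows, assuming for the moment that $T\neq\emptyset$.
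\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l|l}
v & P_v & \text{contains} & \up P_v & \down P_v\\ \hline
a & \up u\cap\up T & r & P_a & X\\
a' & T & & \up T=P_{a'}\cup P_a & P_{a'}\\
b & \up u\sm\up T & u & \up u=P_b\cup P_a & X\sm\up T=P_b\cup P_c\cup P_d\\
c & B\cap W & u^- & W=P_c\cup P_b\cup P_a & B=P_c\cup P_d\\
d & B\sm W & m & X\sm T=P_d\cup P_c\cup P_b\cup P_a & P_d
\end{array}
\]
Row $a'$ follows from (\ref{T}). In every other row, the set given for $\up P_v$ is an upset containing $P_v$, and its points outside $P_v$ lie above the point in the third column. The entries for $\down P_v$ hold for the dual reason. By Lemma \ref{partition}, $\F_2$ is an image of $\X$.

If $T=\emptyset$, then $P_a=P_{a'}=\emptyset$. Rows $b,c,d$ remain correct, and show that the three-element chain $\F_1$ is an image of $\X$. So $\X$ refutes $\J(\F_2)$ or $\J(\F_1)$, a contradiction.
\end{proof}

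\subsection{The Finite Model Property}

We keep $\X$, $S$ and $m$ as above.

\begin{Theorem}\label{selection}
If $\X$ refutes a formula $\varphi$ with $k$ subformulas, then so does $\Cb_n$ for some $n\leq k+2$.
\end{Theorem}

\begin{proof}
Let $V$ be a valuation with $V(\varphi)\neq X$, and let $\Sigma$ be the set of subformulas of $\top\gets\varphi$. For each $\theta\in\Sigma$ with $V(\theta)\neq\emptyset$, the closed chain $V(\theta)\cap\up m$ contains $r$, so it has a least element $u_\theta$. Note that $u_\top=m$. List the points $u_\theta$ without repetition as
\[
m=u_1<u_2<\dots<u_n,\qquad n\leq k+2.
\]
If $u_\theta\neq m$, then $\up u_\theta=V(\theta)\cap S$ is open. So for $i>1$, Lemma \ref{teeth} lets us define $t_i$ as the unique tooth of $u_i$ other than $m$ if there is one, and as the tooth $m$ otherwise. Put $t_1\coloneqq m$, and define
\[
g\colon\Cb_n\to\X,\qquad g(x_i)\coloneqq u_i,\quad g(x_i')\coloneqq t_i.
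\]
This map is order preserving, so $V'(p)\coloneqq g^{-1}[V(p)]$ determines a valuation $V'$ on $\Cb_n$. We claim that
\begin{equation}\label{truth}
V'(\theta)=g^{-1}[V(\theta)]\quad\text{for all }\theta\in\Sigma.
\end{equation}
This suffices. Indeed, $V(\top\gets\varphi)=\up(X\sm V(\varphi))$ is nonempty, so it contains some $u_i$. By (\ref{truth}), $V'(\top\gets\varphi)$ is then nonempty, which means that $V'$ refutes $\varphi$.

We prove (\ref{truth}) by induction on $\theta$. Variables, constants, $\land$ and $\lor$ are immediate. Let $\theta$ be $\psi\to\chi$ or $\psi\gets\chi$, and put $D\coloneqq V(\psi)\sm V(\chi)$. By the induction hypothesis, $g^{-1}[D]=V'(\psi)\sm V'(\chi)$. So we must show, respectively, that
\[
g^{-1}[\down D]=\down g^{-1}[D]\qquad\text{or}\qquad g^{-1}[\up D]=\up g^{-1}[D].
\]
Both inclusions from right to left hold because $g$ is order preserving. For the others, it is enough to consider a point $y\in\{x_i,x_i'\}$ with $g(y)\notin D$.

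\begin{itemize}
\item \textbf{Case} $\theta=\psi\to\chi$. Suppose that $g(y)<z$ with $z\in D$. Then $z\in S\subseteq\up m$. We also have $u_i\leq z$, because either $g(y)=u_i$ or $g(y)$ is a tooth of $u_i$. Let $j\geq i$ be greatest with $u_j\leq z$. Since $z\in V(\psi)$, we have $u_\psi\leq z$, so $u_\psi\leq u_j$ and $u_j\in V(\psi)$. Since $z\notin V(\chi)$, also $u_j\notin V(\chi)$. Hence $y\leq x_j\in g^{-1}[D]$.

\smallskip
\item \textbf{Case} $\theta=\psi\gets\chi$. Suppose that $g(y)\in\up D=V(\theta)$. As $g(y)\notin D$, the point $g(y)$ is not minimal. So $y=x_i$, and $u_\theta=u_j$ for some $j\leq i$. If $u_j\in D$, then $y\geq x_j\in g^{-1}[D]$. Otherwise pick $z\in D$ with $z<u_j$; in particular, $j>1$. Since $\up z\subseteq V(\theta)$, the definition of $u_\theta$ gives $\up z\cap\up m=\up u_j$. Thus $z\notin\up m$, so $z$ is a minimal point other than $m$. The points strictly above $z$ lie in $S\subseteq\up m$, so $\up z=\{z\}\cup\up u_j$. Hence $z$ is a tooth of $u_j$ other than $m$, that is, $z=t_j$. We conclude that $y\geq x_j'\in g^{-1}[D]$.\qedhere
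\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{sound} gives $LFC\subseteq Log(FC)$. If $\varphi\notin LFC$ has $k$ subformulas, then by Theorems \ref{complete} and \ref{selection} it is refuted on one of $\Cb_1,\dots,\Cb_{k+2}$. Hence $LFC=Log(FC)$, and membership of $\varphi$ in this logic is decided by checking these $k+2$ combs. Finally, $Log(FC)$ is an extension of $\lc$, so by Theorem \ref{criterion} the logic $\lc+\Gamma$ is locally tabular iff some member of $\Gamma$ lies outside $Log(FC)$. For finite $\Gamma$, this is decidable.
\end{proof}

\begin{Corollary}\label{np}
Deciding whether $\lc+\Gamma$ is locally tabular, for finite $\Gamma$, is NP-complete, and $Log(FC)$ is coNP-complete.
\end{Corollary}

\begin{proof}
A refuting valuation on a comb of linear size certifies $\varphi\notin Log(FC)$ and can be checked in polynomial time. This gives both upper bounds.

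For hardness, let $\psi$ be a formula without $\gets$, let $q$ be a new variable, and put $\varphi\coloneqq(\psi\to\bot)\lor q\lor(q\to\bot)$. At the co-root of a comb, $\psi$ is evaluated classically. If $\psi$ is classically unsatisfiable, then the upset $V(\psi)$ is always empty, so $\varphi\in Log(FC)$. Otherwise some valuation on $\Cb_1$ has $x_1\in V(\psi)$ and $V(q)=\{x_1\}$, and it refutes $\varphi$ at $x_1'$. Thus $\psi$ is satisfiable iff $\varphi\notin Log(FC)$ iff $\lc+\varphi$ is locally tabular.
\end{proof}

\begin{Remark}
Order duality gives an effective correspondence between the extensions of $\lc$ and those of the bi-intermediate logic of trees \cite[Sec.~1]{BMM}. Reversing the order of an algebra does not change its subalgebras, so the correspondence preserves local tabularity. Hence local tabularity is also decidable for finitely axiomatizable extensions of the logic of trees.
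\end{Remark}

\end{document}
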